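\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Sparse Hadamard Transform with Asymptotically One Sample per
Non-zero Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheibler, Haghighatshoar and Vetterli compute a $K$-sparse Walsh-Hadamard
transform (WHT) of length $N$, with $K=N^\alpha$, from $O(K\log\frac NK)$
samples in $O(K\log K\log\frac NK)$ operations. They assume a random support
and non-zero values drawn from a continuous distribution. Keeping only the
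assumption on the values, we remove the factor $\log\frac NK$ from both
bounds: $(\lceil1/\alpha\rceil+o(1))K$ samples and $O(K\log K)$ operations
suffice. With $K(\log K)^{O(1)}$ operations the number of samples drops to
$(1+o(1))K$, which is optimal including the constant. For every
$1\le K\le N$, a polynomial-time algorithm that never errs and does not know
$K$ reads at most $K+\log_2N+O(K^{4/5})$ samples on average. When the values
and the support are both arbitrary and $K=N^\alpha$, we show that the sample
and the computational complexity are both $\Theta(K\log\frac NK)$.

The method reads the support from the integer relations among the hash
outputs. A polarization argument, valid for any fixed support after a random
change of basis, shows that almost every sample taken reveals a new degree of
freedom.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} Walsh-Hadamard transform (WHT) is the Fourier transform
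of the Boolean cube, and is used throughout signal processing, coding and
learning theory. If only $K$ of its $N$ coefficients are non-zero, one hopes
to find them at a cost governed by $K$. The SparseFHT algorithm of Scheibler,
Haghighatshoar and Vetterli \cite{SHV} does so for $K=N^\alpha$ and a
uniformly random support. It takes $CK\log\frac NK$ samples, with
$C\le\max(\frac1\alpha,\frac1{1-\alpha})+1$, and $O(K\log K\log\frac NK)$
operations. Its collision test \cite[Prop.~2]{SHV} uses exact arithmetic and
requires the non-zero values to come from a continuous distribution.

The factor $\log\frac NK$ appears because a Walsh function takes only two
values, so one shift of a hash reveals one bit of a frequency. The discrete
Fourier transform has no such obstacle. There, $O(K\log N)$ operations
suffice \cite{HIKP}, and for random supports and suitable lengths so do
$O(K)$ samples and $O(K\log K)$ operations \cite{PR}. Later work on the WHT
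added robustness to noise \cite{SPRIGHT}, deterministic guarantees \cite{CI},
arbitrary supports and savings for low degree \cite{AZKK}, and extensions to
other groups \cite{CL}. To our knowledge, for $K=N^\alpha$ and unrestricted
degree, the best bounds for efficient algorithms have remained of order
$K\log N$ samples and $K\log^2N$ operations. The order $K\log N$ is also the
right one for learning worst-case signals from uniformly random samples
\cite{CP,HR,Ye}.

A separate line of work treats i.i.d.\ sources with $K$ proportional to $N$.
In that regime $(1+o(1))K$ linear measurements are necessary and sufficient
\cite{WV}, and polarization \cite{Arikan} selects suitable rows of the
Hadamard matrix \cite{LMK,HA}. Yuan \emph{et al.} \cite{Yuan} reach this limit
with a successive cancellation decoder that propagates probability
distributions over all $N$ coordinates. These are the closest results to ours,
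and the idea of choosing Hadamard rows by polarization is theirs.

In this paper we reach $(1+o(1))K$ samples for sub-linear sparsity, for every
support, and in time nearly linear in $K$. We hash the spectrum as in
\cite{SHV}, but into heavily loaded bins. In each bin we find all integer
relations among the hash outputs, by the decomposition of Frank and Tardos
\cite{FT}. (Integer relations were applied to noiseless regression in
\cite{GKZ}.) The relations tell us which shift to sample next, in the manner
of the M\"oller-Buchberger algorithm \cite{MB}, and in the end they determine
the support. The main step of the analysis is that, after a random change of
basis, nearly all bins need nearly the same shifts, whatever the support is.
We also borrow the matching of equal coefficients across hashes from sparse
interpolation \cite{GR}, and rounds of decreasing size from \cite{HIKP,AZKK}.

{\bf Notations and Preliminaries:} Logarithms are binary, $N=2^n$, and
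$[m]=\{0,\dots,m-1\}$. A vector $p\in\F_2^d$ is identified with the integer
$\sum_{s=1}^dp_s2^{s-1}$. We put $\chi_j(m)=(-1)^{\langle j,m\rangle}$ and
normalize the spectrum $X$ of a real signal $x$ by
\[
x_m=\sum_{j\in\F_2^n}X_j\chi_j(m).
\]
An \emph{entry} of $X$ is a pair $(j,X_j)$ with $X_j\ne0$, and $X$ is
$K$-sparse if it has at most $K$ entries. One operation is an exact addition,
subtraction, multiplication, division or comparison of reals, a standard
instruction on $O(n)$-bit words, the drawing of a random word, or the reading
of a sample. Rounding a real number is \emph{not} a unit operation. Implied
constants may depend on $\alpha$.

\begin{definition}
A vector is \emph{generic} if its non-zero coordinates are linearly
independent over $\Q$.
\end{definition}

Values with a joint density are almost surely generic, so this covers the
assumption of \cite{SHV}.

\section{Main Results}

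Our first theorem improves \cite[Theorem~1]{SHV}.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, $K=\lceil N^\alpha\rceil$, and let $C$ be either $1$ or
$\lceil1/\alpha\rceil$. There is a randomized algorithm with the following
properties on every signal whose spectrum $X$ is generic and $K$-sparse.
\begin{enumerate}
\item {\bf Sample complexity:} It reads at most $(C+o(1))K$ samples.
\item {\bf Computational complexity:} It performs $O(K\log K)$ operations if
$C=\lceil1/\alpha\rceil$, and $K(\log K)^{O(1)}$ operations if $C=1$.
\item {\bf Success probability:} It outputs $X$ with probability $1-o(1)$ as
$N\to\infty$, uniformly in $X$.
\end{enumerate}
If the support is a uniformly random $K$-subset of $\F_2^n$ and the
probability is taken over the support, the same holds with all sample
positions fixed in advance.
\end{theorem}

The second theorem covers all sparsities and shows that $C=1$ is optimal.

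\begin{theorem}\label{thm:range}
There is a randomized algorithm that, given only $n$ and access to a signal
with generic spectrum $X\ne0$, always outputs $X$. With $K=|\supp X|$, it
performs $(K+n)^{O(1)}$ operations, and the expected number of samples is at
most
\[
K+n+O(K^{4/5}).
\]
Conversely, an algorithm that recovers each generic spectrum having $K$
entries with probability greater than $1/2$ needs at least $\max(K,n)$
samples.
\end{theorem}

The third theorem settles the case where nothing is assumed about the values
or the support. It shows in particular that genericity cannot be dropped from
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:arb}
Let $0<\alpha<1$ and $K=\lceil N^\alpha\rceil$. There is a randomized
algorithm that recovers each $K$-sparse spectrum with probability $1-o(1)$,
using $O(K\log\frac NK)$ samples and $O(K\log\frac NK)$ operations.
Conversely, for $8\le K<N$, any algorithm, adaptive or not, that recovers each
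$K$-sparse spectrum with probability at least $1/2$ needs at least
$\frac1{11}K\log\frac NK$ samples.
\end{theorem}

\begin{remark}
For worst-case supports our algorithms sample adaptively. Like those of
\cite{SHV}, the results concern exact arithmetic and noiseless samples. The
$o(1)$ terms that we obtain in Theorem~\ref{thm:main} decay slowly, as powers
of $1/\log N$ or $1/\log\log N$, and we make no claim about practical speed.
\end{remark}

\section{Hadamard Hashing and its Properties}

\subsection{Hashing}

Let $y$ be a signal on $\F_2^r$ with spectrum $Y$, and let $H$ be a binary
matrix with $r$ columns. Since $\chi_j(H^Tm)=\chi_{Hj}(m)$, the signal
$m\mapsto y_{H^Tm}$ has the spectrum
\begin{equation}\label{eq:hash}
(H_*Y)_k=\sum_{j:\,Hj=k}Y_j .
\end{equation}
This is the hashing of \cite{SHV}. If $Y$ is generic and $K$-sparse, so is
$H_*Y$, because its values are sums over disjoint sets. If $H$ consists of $s$
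distinct rows of a uniform matrix of $\GL(r,\F_2)$, then for $j\ne j'$
\begin{equation}\label{eq:coll}
\Pr[Hj=Hj']=\frac{2^{r-s}-1}{2^r-1}\le2^{-s}.
\end{equation}

Now let $G\in\GL(r,\F_2)$, $r=b+d$ and $B=2^b$. Write $Gj=(k,q)$, where
$k\in\F_2^b$ is the \emph{bin} of $j$ and $q\in\F_2^d$. For a \emph{shift}
$p\in\F_2^d$, the signal $m\mapsto y_{G^T(m,p)}$ on $\F_2^b$ has the spectrum
\begin{equation}\label{eq:shift}
U_p(k)=\sum_{q\in\F_2^d}(G_*Y)_{(k,q)}\,\chi_q(p).
\end{equation}
So $U_p$ costs $B$ samples and one fast Hadamard transform (FHT) of length
$B$.

When $K=\lceil N^\alpha\rceil$, a binary matrix of size at most $n\times n$
can be applied to a vector in $O(1)$ operations. We split the input into
$\lceil2/\alpha\rceil$ blocks and use one table of size $O(\sqrt K)$ for each
block. We will use $n^{O(1)}$ matrices, so drawing, inverting and tabulating
them costs $o(K)$ operations.

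\subsection{Rank Detection}

The outputs of one bin form a $\pm1$ matrix times a generic vector. Both
factors are unknown, but the column space of the matrix can be computed. The
proof is in Appendix~\ref{app:rank}.

\begin{proposition}[Rank detection]\label{prop:rank}
Let $u=Mv\in\R^\mu$, where $M$ is a $\pm1$ matrix and the coordinates of $v$
are linearly independent over $\Q$. From $u$ alone, an integer basis of the
column space of $M$, with entries of $\mu^{O(1)}$ bits, can be computed in a
number of operations polynomial in $\mu$.
\end{proposition}

\subsection{Pivots and Support Estimation}

For $A\subseteq\F_2^d$, call $p\in[2^d]$ a \emph{pivot} of $A$ if $\chi_p|_A$
is not in the real span of the functions $\chi_{p'}|_A$ with $p'<p$. Let
$D(A)$ be the set of pivots. The characters span $\R^A$, so $|D(A)|=|A|$.
Define two subsets of $\F_2^{d-1}$ by
\begin{align*}
A^0&=\{q:(q,0)\in A\ \text{or}\ (q,1)\in A\},\\
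A^1&=\{q:(q,0)\in A\ \text{and}\ (q,1)\in A\}.
\end{align*}
Then $|A^0|+|A^1|=|A|$. For $p\in\F_2^s$ with $s\le d$, put
$A^p=(\cdots(A^{p_s})^{p_{s-1}}\cdots)^{p_1}$. Let $\pi_sA$ be the projection
of $A$ on its first $s$ coordinates. The following description is known from
the theory of order shattering \cite{ARS}. We include a proof in
Appendix~\ref{app:pivot}.

\begin{proposition}[Pivots]\label{prop:pivot}
A shift $p\in\F_2^d$ is a pivot of $A$ if and only if $A^p\neq\emptyset$.
Moreover:
\begin{enumerate}
\item $A\subseteq A'$ implies $D(A)\subseteq D(A')$;
\item changing a $1$ to a $0$ in a pivot gives a pivot;
\item $D(\pi_sA)=D(A)\cap[2^s]$.
\end{enumerate}
\end{proposition}

The \emph{parent} of a shift $p\ne0$ is obtained by clearing its lowest
non-zero bit. Thus the \emph{children} of $p$ are the shifts $p+2^{s-1}$ for
which $1\le s\le d$ and $p_1=\dots=p_s=0$. Let $D^+(A)$ consist of $0$ and all
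children of pivots of $A$. By item 2, $D(A)\subseteq D^+(A)$.

\begin{proposition}[Support estimation]\label{prop:supp}
Let $v$ be a generic vector with support $A\subseteq\F_2^d$, and let
$P\supseteq D^+(A)$ be a set of shifts. From the numbers
$u_p=\sum_qv_q\chi_q(p)$, $p\in P$, one can compute $A$ and $v$ in a number of
operations polynomial in $|P|+d$.
\end{proposition}

\begin{IEEEproof}
Proposition~\ref{prop:rank} gives the span of the vectors $\chi_q|_P$,
$q\in A$. Restrict it to the coordinates $P_s=P\cap[2^s]$. The result $E_s$ is
spanned by the $\chi_q|_{P_s}$ with $q\in\pi_sA$. We claim that, for
$q\in\F_2^s$,
\begin{equation}\label{eq:test}
q\in\pi_sA\iff\chi_q|_{P_s}\in E_s .
\end{equation}
One direction is clear. For the other, let $q\notin\pi_sA$ and
$A'=\pi_sA\cup\{q\}$. By Proposition~\ref{prop:pivot} and counting, $D(A')$
consists of $D(A)\cap[2^s]$ and one more shift $p$. Either $p=0$, or the
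parent of $p$ lies in $D(A')\setminus\{p\}\subseteq D(A)$. Hence
$D(A')\subseteq P_s$. The matrix of characters with rows $P_s$ and columns
$A'$ therefore has rank $|A'|$, and $\chi_q|_{P_s}\notin E_s$.

Starting at $s=0$, we obtain $\pi_{s+1}A$ by applying \eqref{eq:test} to the
two extensions of each element of $\pi_sA$. There are at most $2|A|\le2|P|$
tests in each step. Once $A$ is known, $v$ is the solution of a linear system,
which has full column rank because $D(A)\subseteq P$.
\end{IEEEproof}

\section{Polarized Fast Hadamard Transform}

\subsection{Explanation of the Algorithm}

Let $Y$ be generic, let $S=\supp(G_*Y)$, and let $A_k=\{q:(k,q)\in S\}$ be the
content of bin $k$. The \emph{rank} of bin $k$ on a set $P$ of shifts is the
rank of $(\chi_q(p))_{p\in P,\,q\in A_k}$. By \eqref{eq:shift} and
Proposition~\ref{prop:rank}, it can be computed from the hash outputs.

To decode bin $k$ it is enough to sample the shifts $D^+(A_k)$. However, a
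shift is paid for in all $B$ bins at once. Algorithm~\ref{alg} therefore
\emph{expands} a shift, that is, goes on to its children, only if the shift
raises the rank of at least a fraction $\tau>0$ of the bins. Otherwise it
drops the few bins whose rank was raised.

\begin{algorithm}
\caption{PolarFHT$(y,r,b,\tau)$}\label{alg}
\begin{algorithmic}
\REQUIRE A signal $y$ on $\F_2^r$ with generic spectrum $Y$.
\ENSURE A list of entries of $Y$.
\STATE Draw $G$ uniformly from $\GL(r,\F_2)$.
\STATE Mark all $B=2^b$ bins live; $P\gets\emptyset$; $Q\gets\{0\}$.
\WHILE{$Q\neq\emptyset$}
\STATE Move the smallest $p\in Q$ to $P$ and compute $U_p$.
\STATE $\Lambda\gets$ the live bins whose rank was raised by $p$.
\IF{$|\Lambda|\ge\tau B$}
\STATE Add the children of $p$ to $Q$.
\ELSE
\STATE Drop the bins in $\Lambda$.
\ENDIF
\ENDWHILE
\STATE Decode each live bin by Proposition~\ref{prop:supp}, and output the
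values found with their indices $G^{-1}(k,q)$.
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and Complexity Analysis}

The $2^{r-h}$ sets $S^p\subseteq\F_2^h$, indexed by $p\in\F_2^{r-h}$, are
called the \emph{nodes of level $h$}. Their sizes add up to $|S|$. Let $\nu_h$
be the number of nodes of level $h$ with at least $\tau B$ elements.

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg} outputs exactly the entries in the bins that remain live.
This stays true if the test $|\Lambda|\ge\tau B$ is replaced by any other
rule. The algorithm reads $B|P|$ samples and, with the stated test,
\begin{equation}\label{eq:count}
|P|\le1+\sum_{h=b+1}^r\nu_h .
\end{equation}
\end{proposition}

\begin{IEEEproof}
Children are larger than their parents, so shifts are visited in increasing
order. Suppose bin $k$ is live when $p$ is taken from $Q$. We show by
induction on $p'$ that each pivot $p'<p$ of $A_k$ has already been visited and
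expanded. Such a $p'$ is $0$ or the child of a smaller pivot, so it entered
$Q$ and was visited before $p$. Being a pivot, it raised the rank of bin $k$.
The bin was not dropped, so $p'$ was expanded.

The same induction at termination gives $P\supseteq D^+(A_k)$ for each live
bin, so Proposition~\ref{prop:supp} applies. The rule for expanding has not
been used so far.

Since all smaller pivots have been visited, $p$ raises the rank of a live bin
$k$ only if $p\in D(A_k)$. By Proposition~\ref{prop:pivot} this means
$k\in S^p$. Thus
\begin{equation}\label{eq:lambda}
\Lambda\subseteq S^p,
\end{equation}
and with the stated test every expanded $p$ has $|S^p|\ge\tau B$. A non-zero
visited shift has the form $p+2^{s-1}$, with $p$ expanded and
$p_1=\dots=p_s=0$. Assign to it the node of level $b+s$ with index
$(p_{s+1},\dots,p_d)$. This assignment is injective. The node projects onto
$S^p$, so it has at least $\tau B$ elements. This proves \eqref{eq:count}.
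\end{IEEEproof}

\section{Performance Analysis for Generic Spectra}

The analysis has three steps. We first show that most nodes are almost empty
or almost full. We then bound \eqref{eq:count} and the number of entries lost.
Finally we recover the lost entries from $o(K)$ further samples.

\subsection{Polarization of an Arbitrary Support}

Assume $|S|\le K$ and $1\le K\le2^r$, and put $\lambda_h=K2^{-h}$. A node $A$
of level $h$ has \emph{density} $\rho=|A|2^{-h}$, and the densities of that
level add up to at most $\lambda_h$. Define
\[
\Phi_\beta(h)=\sum_{\text{nodes of level }h}\big(\rho(1-\rho)\big)^\beta
\]
and $\theta=\log\sqrt3<0.793$.

\begin{proposition}\label{prop:polar}
For each $\beta\in\{\frac12,\frac14,\frac18,\dots\}$ and every fixed support
of $Y$,
\[
\E\,\Phi_\beta(h)=
\begin{cases}
O(\lambda_h^\beta)&\text{if }\lambda_h\le1,\\
O(\lambda_h^\theta)&\text{if }\lambda_h\ge1,
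\end{cases}
\]
where the expectation is over $G$ and the constants depend only on $\beta$.
\end{proposition}

\begin{IEEEproof}
Let $W_h$ be the kernel of the first $h$ rows of $G$. The chain
$W_r\subset W_{r-1}\subset\cdots$ is a uniformly random complete flag. Viewed
as subsets of $\F_2^r/W_h$, the nodes of level $h$ depend only on
$W_r,\dots,W_h$. Condition on these spaces. Then $W_{h-1}/W_h=\{0,a\}$, with
$a$ uniform among the non-zero vectors of the quotient.

For a node $A$ with $t$ elements and density $\rho$, the size of $A^1$ is the
number of unordered pairs in $A$ with difference $a$. So the densities
$\rho_0,\rho_1$ of $A^0,A^1$ satisfy
\[
\rho_0+\rho_1=2\rho,\qquad
\E\rho_1=\frac{t(t-1)}{2^h(2^h-1)}\le\rho^2 .
\]
Let $\phi$ be concave on $[0,1]$. The function
$z\mapsto\phi(z)+\phi(2\rho-z)$ is concave and symmetric about $\rho$, hence
non-decreasing for $z\le\rho$. Jensen's inequality now gives
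\begin{equation}\label{eq:bec}
\E[\phi(\rho_0)+\phi(\rho_1)]\le\phi(2\rho-\rho^2)+\phi(\rho^2).
\end{equation}
In this sense every support polarizes at least as fast as the erasure channel
of \cite{Arikan}.

Take $\phi(z)=z^\beta$. As $\rho\le\lambda_h$, the right side of
\eqref{eq:bec} is at most $2^\beta\rho^\beta(1+\lambda_h^\beta)$. Descending
from level $r$, we get
\[
\E\,\Phi_\beta(h)\le\E\sum\rho^\beta
\le\lambda_h^\beta\prod_{h'>h}(1+\lambda_{h'}^\beta).
\]
The product is bounded when $\lambda_h\le1$, which proves the first case. In
particular $\E\,\Phi_\beta(h_0)=O(1)$ for $h_0=\lceil\log K\rceil$.

Next take the concave function $\phi(z)=(z(1-z))^\beta$ and put
$u=\rho(1-\rho)$. The right side of \eqref{eq:bec} is $u_0^\beta+u_1^\beta$,
where
\[
u_0=u(1-\rho)(2-\rho),\qquad u_1=u\rho(1+\rho).
\]
The Cauchy-Schwarz inequality gives $\sqrt{u_0}+\sqrt{u_1}\le\sqrt{3u}$, a
bound familiar from \cite{AT}. For $\rho\le\frac12$ we also have $u_0\le2u$
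and $u_1\le3u^2$. For $\rho\ge\frac12$ the same holds with $u_0$ and $u_1$
exchanged. Therefore
\begin{align*}
\E\,\Phi_{1/2}(h-1)&\le\sqrt3\;\E\,\Phi_{1/2}(h),\\
\E\,\Phi_\beta(h-1)&\le2^\beta\,\E\,\Phi_\beta(h)
+3^\beta\,\E\,\Phi_{2\beta}(h).
\end{align*}
The first line gives $\E\,\Phi_{1/2}(h)=O(3^{(h_0-h)/2})$ for $h\le h_0$.
Since $2^\beta<\sqrt3$, the second line carries this bound from $2\beta$ to
$\beta$ by summing a geometric series. Finally,
$3^{(h_0-h)/2}=O(\lambda_h^\theta)$.
\end{IEEEproof}

If $0<\delta\le\rho\le1$, then $1\le\rho+\delta^{-\beta}(\rho(1-\rho))^\beta$.
Taking $\delta=\tau B2^{-h}$, we obtain
\begin{equation}\label{eq:nu}
\nu_h\le\lambda_h+\Big(\frac{2^h}{\tau B}\Big)^\beta\Phi_\beta(h).
\end{equation}

\subsection{A Single Bin}

{\bf Proof of Theorem~\ref{thm:range}:} Run PolarFHT$(x,n,0,1)$. The only bin
is never dropped, so the output is $X$. Since $\nu_h\le K$, we always have
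$|P|\le1+nK$, and the number of operations is polynomial.

To bound $\E|P|$, use \eqref{eq:count}. On the levels with $2^h\le K^2$, apply
\eqref{eq:nu} with $\beta=\frac12$. The terms $\lambda_h$, $h\ge1$, add up to
at most $K$. By Proposition~\ref{prop:polar}, the other terms have total
expectation
\[
\sum_{2^h\le K}O\big(K^\theta2^{-h(\theta-1/2)}\big)
+\sum_{K<2^h\le K^2}O(\sqrt K)=O(K^{4/5}).
\]
Now let $2^h>K^2$. One node of level $h$ is $\pi_hS$. The others contain
$K-|\pi_hS|$ elements in total, which is at most the number of pairs in $S$
that collide under $\pi_h$. By \eqref{eq:coll}, $\E\nu_h\le1+K^22^{-h}$. These
levels thus contribute at most $n+2$, and the upper bound follows. The lower
bound is proved in Appendix~\ref{app:lower}.\hfill$\blacksquare$

\subsection{Many Bins}

With many bins, Propositions~\ref{prop:rank} and \ref{prop:supp} are applied
only to small instances.

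\begin{proposition}\label{prop:partial}
Let $Y$ be a generic $K$-sparse spectrum on $\F_2^r$, where
$K=\lceil N^\alpha\rceil\le2^r\le N$. Suppose that $L=K/B\ge2$ and
$d=r-b\le\sqrt L$. Run Algorithm~\ref{alg} with $\tau=L^{-4}$, and abort if
$|P|$ is about to exceed $L+L^{9/10}$. This takes at most $(1+L^{-1/10})K$
samples and $O(K\log K)+KL^{O(1)}$ operations. With probability
$1-O(L^{-1/10})$, it outputs all but at most $K/L$ entries of $Y$.
\end{proposition}

\begin{IEEEproof}
There are at most $2L$ transforms of length $B$, and each bin costs $L^{O(1)}$
operations. This gives the bounds on the resources.

Take $\beta=2^{-10}$, so that $\theta+5\beta<\frac45$. We have
$2^h/(\tau B)=L^5/\lambda_h$ and $\sum_{h>b}\lambda_h\le L$. Hence
\eqref{eq:count} and \eqref{eq:nu} give $|P|\le L+\Delta$, where
\[
\Delta=1+L^{5\beta}\sum_{h=b+1}^r\lambda_h^{-\beta}\Phi_\beta(h).
\]
By Proposition~\ref{prop:polar},
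\begin{equation}\label{eq:delta}
\E\Delta=O\big(L^{5\beta}(d+L^\theta)\big)=O(L^{4/5}).
\end{equation}
By Markov's inequality, the run is aborted with probability $O(L^{-1/10})$.

Let $Z$ be the number of dropped bins and $Z'$ the number of entries in them,
both set to $0$ if the run is aborted. Each visited shift drops fewer than
$\tau B$ bins, so $Z\le2BL^{-3}$. By \eqref{eq:coll},
$\E\sum_k|A_k|^2\le K+K^2/B\le2BL^2$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:lost}
\E Z'\le\Big(\E Z\cdot\E\sum_k|A_k|^2\Big)^{1/2}\le\frac{2B}{\sqrt L}.
\end{equation}
So $Z'>B=K/L$ has probability at most $2/\sqrt L$.
\end{IEEEproof}

\subsection{Matching Values across Hashes}

For $s\le n\le cs$, a \emph{$(c,s)$-family} consists of $c$ matrices
$H_1,\dots,H_c$, each made of $s$ cyclically consecutive rows of one uniform
$\Sigma\in\GL(n,\F_2)$, placed so that every row is used. The vectors
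$H_1j,\dots,H_cj$ determine $\Sigma j$, and hence $j$.

\begin{proposition}[Matching]\label{prop:match}
Let $R$ be a generic $t$-sparse spectrum on $\F_2^n$, and take a
$(c,s)$-family. If one number $v\neq0$ equals $((H_i)_*R)_{k_i}$ for all $i$,
then $v=R_j$ for the unique $j$ with $H_ij=k_i$ for all $i$. Every entry of
$R$ that is alone in its bin in all $c$ hashes arises in this way. The
expected number of other entries is at most $ct^22^{-s}$.
\end{proposition}

\begin{IEEEproof}
By genericity, different subsets of $\supp R$ have different sums. So the $c$
bins contain the same non-empty subset of $\supp R$. Its elements have the
same images under all $H_i$, so there is only one. The second statement is
immediate, and the third follows from \eqref{eq:coll}.
\end{IEEEproof}

All matches are found by sorting the non-zero hash values.

{\bf Proof of Theorem~\ref{thm:main} for an arbitrary support:} Let $N$ be
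large. Choose $B=2^b$, and with it $L=K/B$, and choose $r$ as follows:
\begin{itemize}
\item if $C=1$, take $n^2\le L<2n^2$ and $r=n$;
\item if $C=\lceil1/\alpha\rceil$, take $\log n\le L<2\log n$ and
$r=\lceil\log(KL)\rceil$.
\end{itemize}
In both cases $L\to\infty$, $r\le n\le Cr$, $2^r\ge KL$ and $r-b\le\sqrt L$.

\emph{First phase.} Draw a $(C,r)$-family. Apply
Proposition~\ref{prop:partial} to each of the $C$ signals
$m\mapsto x_{H_i^Tm}$, and match the values in the $C$ output lists. Let
$\hat X$ collect the entries found. By Proposition~\ref{prop:match}, they are
true entries of $X$.

An entry is missed only if it collides in some hash, or if its bin is absent
from some list. The expected number of entries of the first kind is at most
$CK/L$. With probability $1-O(L^{-1/10})$, at most $CK/L$ other entries are of
the second kind. So with probability $1-O(L^{-1/10})$ the residual $X-\hat X$,
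which is generic, has at most $K'=K/\sqrt L$ entries.

This phase reads at most $C(1+L^{-1/10})K$ samples and takes
$O(K\log K)+KL^{O(1)}$ operations. The second term is $K(\log K)^{O(1)}$ for
$C=1$, and $o(K\log K)$ for $C=\lceil1/\alpha\rceil$.

\emph{Second phase.} For $i=0,\dots,I=\lfloor\log_8K'\rfloor$, let
$K_i=K'8^{-i}$, and let $B_i$ be the least power of two that is at least
$L^{1/4}K'2^{-i}$. Then $N\ge B_i\ge(K')^{2/3}\ge\sqrt K$, so a
$(c,\log B_i)$-family exists for $c=\lceil2/\alpha\rceil$.

In round $i$, draw a fresh such family. Compute its $c$ hashes of $X$ in full
by \eqref{eq:hash} and the FHT, subtract those of $\hat X$, and add all
matches to $\hat X$. Suppose that at most $K_i$ entries remain before the
round. By Proposition~\ref{prop:match} and Markov's inequality, more than
$K_i/8$ remain after it with probability at most
\[
8cK_i/B_i\le8c\,4^{-i}L^{-1/4}.
\]
These probabilities add up to $O(L^{-1/4})$. If no round fails, then
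$\hat X=X$ at the end, because $K_I/8<1$. The phase reads
$c\sum_iB_i=O(KL^{-1/4})$ samples and takes
$\sum_iO(B_i\log B_i+K)=O(K\log K)$ operations.\hfill$\blacksquare$

\subsection{Fixed Samples in the Random Support Model}

{\bf Proof of the last statement of Theorem~\ref{thm:main}:} The sample
positions depend on the signal only through the test $|\Lambda|\ge\tau B$. We
replace this test by a fixed rule.

Call a random set \emph{$z$-Bernoulli} if it contains each point independently
with probability $z$. Put $\bar K=K+K^{2/3}$. By Chebyshev's inequality, a
$(\bar K/N)$-Bernoulli subset of $\F_2^n$ has at least $K$ points with
probability $1-O(K^{-1/3})$. On that event we can take $\supp X$ to be a
uniform $K$-subset of it. The image of the Bernoulli set under a linear map
onto $\F_2^r$ is Bernoulli with parameter at most $\bar K2^{-r}$. So in each
call of Algorithm~\ref{alg} there is a $\bar K2^{-r}$-Bernoulli set $\bar S$
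that contains $S$ with probability $1-O(K^{-1/3})$.

If $A$ is $z$-Bernoulli, then $A^0$ is $(2z-z^2)$-Bernoulli and $A^1$ is
$z^2$-Bernoulli. Hence the parameter $z_p$ of $\bar S^p$ can be computed in
$O(d)$ operations, without reading samples. The new rule expands $p$ if and
only if $z_p\ge\tau$.

A projection at most doubles a parameter. So \eqref{eq:count} holds when
$\nu_h$ counts the nodes of level $h$ whose parameter is at least
$\tau B2^{-h}$. The parameters of level $h$ add up to $\bar K2^{-h}$, and they
satisfy \eqref{eq:bec} with equality. The proofs of
Proposition~\ref{prop:polar}, \eqref{eq:nu} and \eqref{eq:delta} therefore
apply with parameters in place of densities and $\bar K$ in place of $K$. They
give the deterministic bound $|P|\le\bar K/B+O(L^{4/5})=L+O(L^{4/5})$.

If $S\subseteq\bar S$, then by \eqref{eq:lambda} bin $k$ is dropped only when
$k\in\bar S^p$ for some $p\in P$ with $z_p<\tau$. Set $Z=Z'=0$ when
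$S\not\subseteq\bar S$. Then $\E Z\le\tau B|P|\le2BL^{-3}$, so \eqref{eq:lost}
holds and the rest of the proof is unchanged.

Success depends only on the support and the random matrices, and not on the
generic values. By averaging, the matrices can be fixed.\hfill$\blacksquare$

\section{Performance Analysis for Arbitrary Spectra}

For arbitrary values we return to one shift for each index bit, as in
\cite{SHV,AZKK}. The saving comes from combining all the shifts \emph{before}
transforming them.

{\bf Proof of Theorem~\ref{thm:arb}:} The lower bound is proved in
Appendix~\ref{app:lower}. For the upper bound, start from $\hat X=0$. For
$i=0,\dots,\lfloor\log_8K\rfloor$, let $K_i=K8^{-i}$, and let $B_i=2^b$ be the
least power of two that is at least $200K2^{-i}$. We show that, with high
probability, round $i$ turns a $K_i$-sparse residual $R=X-\hat X$ into a
$K_i/8$-sparse one. The last residual is then zero.

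\emph{One round.} Given $G\in\GL(n,\F_2)$ and $d=n-b$, let $U_p$ be the
outputs \eqref{eq:shift} for $R$. Let $e_s$ be the $s$-th unit vector. Since
$1-\chi_q(e_s)=2q_s$,
\begin{align*}
V(k)&:=\sum_{s=1}^d2^{s-2}\big(U_0(k)-U_{e_s}(k)\big)\\
&\phantom{:}=\sum_{q\in[2^d]}q\,(G_*R)_{(k,q)} .
\end{align*}
By linearity, the contribution of $X$ to $V$ is a single FHT of a weighted sum
of $d+1$ subsampled signals. Each entry of $\hat X$ is subtracted from $U_0$
and $V$ in $O(1)$ operations.

For each $k$ with $U_0(k)\ne0$, test by bisection whether $V(k)/U_0(k)$ is an
integer $q\in[2^d]$. If it is, add $U_0(k)$ to $\hat X$ at the index
$G^{-1}(k,q)$. The estimate $\hat X$ never has more than $\sum_iB_i=O(K)$
entries. So the round costs $O(nB_i+K)$ operations, and all rounds together
cost $O(nK)$.

Let $M$ be the number of entries of $R$ that share their bin with another one.
Every other entry is removed exactly, and each shared bin creates at most one
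new entry. The new residual is thus $\frac32M$-sparse, and it suffices to have
$M\le K_i/12$. For a uniform $G$, \eqref{eq:coll} gives $\E M\le K_i^2/B_i$,
so
\begin{equation}\label{eq:good}
\Pr[M>K_i/100]\le\tfrac12\,4^{-i}.
\end{equation}
Put $J=\lceil\sqrt n\rceil$. In the rounds $i\ge J$ we use a fresh uniform
$G$. Their total failure probability is $O(4^{-J})$.

\emph{Choice of $G$ in the rounds $i<J$.} Let $t\le K_i$ be the number of
entries of $R$, and let $w$ be the number of bins with $U_0(k)\neq0$. Then
\begin{equation}\label{eq:w}
t-M\le w\le t-M/2 .
\end{equation}
Draw $J$ independent uniform candidates for $G$. For each one, draw a uniform
affine subspace $F\subseteq\F_2^b$ of codimension $\sigma=\lceil\log J\rceil$.
Estimate $w$ by $2^\sigma$ times the number of $k\in F$ with $U_0(k)\ne0$.
Keep the candidate with the largest estimate.

A bin lies in $F$ with probability $2^{-\sigma}$, and two given bins do so
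with probability at most $2^{-2\sigma}$. The estimate is therefore unbiased,
with variance at most $2^\sigma K_i$. By Chebyshev's inequality and
\eqref{eq:good}, except with probability $O(J^2/K_i)+2^{-J}$, all estimates
are accurate to within $K_i/100$ and some candidate has $M\le K_i/100$. In
that case \eqref{eq:w} shows that the candidate kept has $w\ge t-3K_i/100$,
and then that it has $M\le6K_i/100<K_i/12$. Since $K_i\ge K8^{-J}=K^{1-o(1)}$,
the failure probabilities of these $J$ rounds add up to $o(1)$.

To compute $U_0$ on $F=k_0+F_0$, multiply the $B_i$ samples by $\chi_{k_0}$,
sum them over the cosets of $F_0^\perp$, apply an FHT of length
$B_i2^{-\sigma}$, and subtract the contribution of $\hat X$. This takes
$O(K+nB_i/J)$ operations. The total over all candidates and rounds is
$O(J^2K+nK)=O(nK)$. Finally, $n=O(\log\frac NK)$, and each sample read has been
counted as an operation.\hfill$\blacksquare$

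\section{Conclusion}

For generic values, a $K$-sparse WHT with $K=N^\alpha$ can be computed from
$(1+o(1))K$ samples in nearly linear time, or from $O(K)$ samples in
$O(K\log K)$ operations, whatever its support. For arbitrary values and
supports, the factor $\log\frac NK$ in the number of samples is necessary, and
the number of operations can be brought down to the same order.

Two questions are not settled here. We do not know whether $(1+o(1))K$ samples
and $O(K\log K)$ operations can be achieved by the same algorithm. We also do
not know whether $O(K)$ samples suffice when the support is random but the
values are not generic, for instance when they are all equal.

\appendices

\section{Proof of Proposition~\ref{prop:rank}}\label{app:rank}

We use the following result \cite[Prop.~(1.39)]{LLL}. Given $w\in\Q^\mu$ and a
rational $0<\epsilon<1$, one can find in polynomial time an integer $g$ and a
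vector $a\in\mathbb Z^\mu$ such that
\[
\|gw-a\|_\infty\le\epsilon,\qquad
1\le g\le g_{\max}=2^{\mu(\mu+1)/4}\epsilon^{-\mu}.
\]
Take $\epsilon=1/(4\,\mu!)$. A real vector $w\in[-1,1]^\mu$ can be approximated
by a rational one to within $\epsilon/g_{\max}$, by bisection with
polynomially many comparisons. Applying the result to the approximation gives
$g\ge1$ and $a$, of polynomially many bits, with
\begin{equation}\label{eq:approx}
\|gw-a\|_\infty\le\frac1{2\,\mu!}.
\end{equation}

Following \cite{FT}, start from $w=u$ and repeat these steps while $w\neq0$:
scale $w$ so that $\|w\|_\infty=1$, find $g$ and $a$ as in \eqref{eq:approx},
record $a$, and replace $w$ by $gw-a$. Every coordinate of the scaled $w$ that
equals $0$ or $\pm1$ becomes an integer of modulus less than $1$, that is,
$0$. So the support of $w$ shrinks, and there are at most $\mu$ iterations.
Let $F$ be the real span of the recorded vectors. Unwinding the iterations
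shows that $u\in F$. We claim that $F$ equals the column space $E$ of $M$.

By Cramer's rule, $E^\perp$ is spanned by integer vectors $z$ whose non-zero
coordinates are, up to sign, minors of $M$ of order at most $\mu-1$. These
vectors have $\|z\|_1\le\mu!$. Suppose that $w\in E$, as is true at the start.
For each such $z$, \eqref{eq:approx} gives
\[
|z^Ta|=|z^T(a-gw)|\le\tfrac12 ,
\]
so the integer $z^Ta$ is zero. Thus $a\in E$, and the next $w$ is again in
$E$. This proves $F\subseteq E$.

Conversely, $F^\perp$ is spanned by rational vectors $z$. Each of them
satisfies $(z^TM)v=z^Tu=0$. The coordinates of $v$ are independent over $\Q$,
so $z^TM=0$. Hence $F^\perp\subseteq E^\perp$, and $F=E$. A maximal
independent set of recorded vectors is the required
basis.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:pivot}}\label{app:pivot}

For $d=0$ the claim is immediate. Let $d\ge1$. The functions $\chi_p|_A$ with
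$p<2^{d-1}$ do not depend on the last coordinate, and they satisfy the same
linear relations as the functions $\chi_p|_{A^0}$. Their span is the space of
all functions on $A$ that do not depend on the last coordinate. This space is
the kernel of the map
\[
\R^A\to\R^{A^1},\qquad f\mapsto\tfrac12\big(f(\cdot,0)-f(\cdot,1)\big),
\]
which sends $\chi_{2^{d-1}+p}|_A$ to $\chi_p|_{A^1}$. It follows that
\[
D(A)=D(A^0)\cup\big(2^{d-1}+D(A^1)\big).
\]
Induction gives the characterization of pivots and item 3. The operations
$A\mapsto A^0$ and $A\mapsto A^1$ preserve inclusion, which gives item 1.
Together with $A^1\subseteq A^0$, this gives item 2.\hfill$\blacksquare$

\section{Proof of the Lower Bounds}\label{app:lower}

In each argument the input is drawn at random. By averaging, we may then fix
the random choices of the algorithm.

\subsection{Lower Bound in Theorem~\ref{thm:range}}

Fix a support of size $K$ and draw the values $v\in\R^K$ from a density. Let
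$T$ be a set of fewer than $K$ positions, and let $\Omega_T$ be the set of $v$
on which the algorithm reads exactly $T$ and is correct. Two elements of
$\Omega_T$ with the same samples give the same output, so they are equal. Thus
$\Omega_T$ meets each fibre of the linear map $v\mapsto x|_T$ in at most one
point. The fibres have positive dimension, so $\Omega_T$ is a null set by
Fubini's theorem. There are finitely many $T$. Hence success with fewer than
$K$ samples has probability zero.

Next fix a generic $X$ with $K$ entries, and translate its indices by a
uniform $a\in\F_2^n$. This multiplies $x_m$ by $\chi_a(m)$. The $N$ translates
are distinct, because the non-zero values are distinct. If a run reads fewer
than $n$ positions, some $a'\neq0$ is orthogonal to all of them, and $a$ and
$a+a'$ give the same run. Each such run is therefore shared by at least two
inputs and is correct for at most one. So success with fewer than $n$ samples
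has probability at most $1/2$.\hfill$\blacksquare$

\subsection{Lower Bound in Theorem~\ref{thm:arb}}

We use indicators of subspaces, as Haviv and Regev \cite{HR} did for random
samples. Let $\kappa=\lfloor\log K\rfloor\ge3$ and $d=n-\kappa\ge1$. The
indicator of a $d$-dimensional subspace $W\subset\F_2^n$ has its spectrum
supported on $W^\perp$, so the spectrum is $K$-sparse. Counting graphs of
linear maps $\F_2^d\to\F_2^\kappa$ shows that there are at least
$2^{\kappa d}$ such subspaces.

Suppose that a deterministic algorithm identifies at least half of them with
at most $m$ samples. We may assume that it never reads a position in the span
of the positions where it has seen a $1$, since the value there is known. Then
it sees at most $d$ ones. Its output is determined by its sequence of answers,
padded with zeros to length $m$. Therefore
\[
2^{\kappa d-1}\le\sum_{i=0}^d\binom mi .
\]
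The right side is at most $2^m$, which forces $m\ge d$. It is then at most
$(em/d)^d$, and we conclude that
\[
m\ge\frac{2^\kappa d}{2e}\ge\frac1{4e}K\log\frac NK
\ge\frac1{11}K\log\frac NK .
\]
This completes the proof.\hfill$\blacksquare$

\end{document}
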